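\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem*{THMMAIN}{Theorem \ref{thm:main}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\mat{\boxminus}
\newcommand\F{\mathbb F_2}
\newcommand\ov{\overline}
\newcommand\Rvm{R_{\mathrm{vm}}}

\begin{document}
\title[An exponential bound for unavoidable vertex-minors]{An exponential bound for\\ unavoidable vertex-minors in prime graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A graph is \emph{prime} if every cut with at least two vertices on each side has rank at least two over the binary field. Kwon and Oum showed, by an iterated use of Ramsey's theorem, that every sufficiently large prime graph has a vertex-minor isomorphic to the $n$-cycle or to the line graph of $K_{2,n}$.

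We prove that $2^{O(n)}$ vertices suffice. We also show that a subexponential bound would imply a subexponential bound on the vertex-minor Ramsey number.
\end{abstract}
\keywords{vertex-minor, prime graph, cut-rank, Ramsey number}
\maketitle

\section{Introduction}\label{sec:intro}
Graphs in this paper are finite and simple, and constants hidden in $O(\cdot)$ are absolute. We are interested in how large a structure must be before a highly regular substructure becomes unavoidable. Here are three results of this kind.
\begin{itemize}
\item (Ramsey; Erd\H{o}s and Szekeres)

Every graph on at least $4^n$ vertices has a clique or a stable set of size $n$.
\item (Lemos and Oxley \cite{LO})

A connected matroid with $N\ge2$ elements has a circuit or a cocircuit of size at least $\sqrt{2N}$.
\item (Ascoli, Frederickson, Frederickson, McFarland, and Post \cite{AFFMP})

Let $\Rvm(n)$ be the least $N$ such that every $N$-vertex graph has the edgeless graph $\ov{K_n}$ as a vertex-minor. Then $\Omega(n^2)\le\Rvm(n)\le 2^n-1$.
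\end{itemize}

A \emph{split} of a graph, in the sense of Cunningham \cite{Cunningham}, is a partition of the vertices into two sets of size at least two such that the edges between them form a possibly empty complete bipartite graph. Graphs without splits are called \emph{prime}. Let $C_n$ be the cycle of length $n$, and let $K_n\mat K_n$ consist of two disjoint $n$-cliques and a perfect matching between them. Kwon and Oum determined the unavoidable vertex-minors of prime graphs.

\begin{THM}[Kwon and Oum \cite{KO}]\label{thm:KO}
For each $n\ge3$, only finitely many prime graphs have neither $C_n$ nor $K_n\mat K_n$ as a vertex-minor.
\end{THM}

They also showed that neither family can be dropped, so what remains to be improved is the number of vertices required. Their proof iterates Ramsey's theorem, and the number of iterations in one phase is itself the Ramsey-type bound coming from another phase. It therefore gives no bound by a tower of exponentials of fixed height, and we know of no later improvement. We prove a single-exponential bound.

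\begin{THMMAIN}
There is a constant $c$ such that for all $n\ge 3$, every prime graph with at least $2^{cn}$ vertices has a vertex-minor isomorphic to $C_n$ or $K_n\mat K_n$.
\end{THMMAIN}

Up to the constant in the exponent, this equals the known bound for finding merely an edgeless vertex-minor. In Section~\ref{sec:why} we show that replacing $2^{cn}$ by $2^{o(n)}$ would imply $\Rvm(n)=2^{o(n)}$, which to our knowledge is open. We do not claim that exponential growth is necessary.

Our proof does not use Theorem~\ref{thm:KO}. Its central notion is a \emph{tied} family, that is, a family of disjoint vertex sets such that a cut of small rank can divide only few of them. For a prime graph with neither vertex-minor, we proceed in three steps.
\begin{enumerate}
\item Any two vertices have rank two to at most $2^{O(n)}$ members of a tied family. This is shown in Section~\ref{sec:two}, using a result on nested cuts of rank two from Section~\ref{sec:cuts}.
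\item A tied family of pairs inside the neighborhood of one vertex has size $2^{O(n)}$. This is the main step, in Section~\ref{sec:nbhd}. We build nested cuts in $O(n)$ rounds and lose, on average, only a constant factor per round.
\item A vertex set containing no large tied family of pairs has size $2^{O(n)}$. This is shown in Section~\ref{sec:main}, with the help of the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao \cite{GGMT}.
\end{enumerate}
These steps bound the degrees in all locally equivalent graphs. That is enough, because Section~\ref{sec:degree} shows that every connected $N$-vertex graph is locally equivalent to one with a vertex of degree at least $\sqrt{N-1}$.

\section{Preliminaries}\label{sec:prelim}
Let $G$ be a graph with vertex set $V$, and let $M$ be its adjacency matrix over $\F$. We write $N(v)$ for the set of neighbors of $v$, and $\ov X=V\setminus X$. For $v\notin X$, the \emph{trace} of $v$ on $X$ is the vector $M[v,X]$. Parts of a partition may be empty. We often use that a digraph of maximum out-degree at most $d$ has a stable set containing at least a $1/(2d+1)$ fraction of its vertices.

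\subsection{Vertex-minors}
The graph $G*v$ arises from $G$ by \emph{local complementation} at $v$, which complements the subgraph induced on $N(v)$. Graphs related by a sequence of local complementations are \emph{locally equivalent}, and the \emph{vertex-minors} of $G$ are the induced subgraphs of graphs locally equivalent to $G$. For an edge $uv$, the \emph{pivot} $G\wedge uv$ is $G*u*v*u$. It exchanges the neighborhoods of $u$ and $v$ outside $\{u,v\}$, and for distinct $w,w'\notin\{u,v\}$ it replaces $M_{ww'}$ by
\begin{equation}\label{eq:pivot}
M_{ww'}+M_{wu}M_{vw'}+M_{wv}M_{uw'}.
\end{equation}
Throughout, $n\ge3$, and a graph is \emph{$n$-free} if it has no vertex-minor isomorphic to $C_n$ or $K_n\mat K_n$. Every cycle of length at least $n$ has $C_n$ as a vertex-minor.

\begin{LEM}\label{lem:conn}
If $G$ is connected with at least two vertices and $v\in V$, then $G\setminus v$ or $G*v\setminus v$ is connected.
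\end{LEM}
\begin{proof}
Suppose $G\setminus v$ is disconnected. Each of its components meets $N(v)$, so $N(v)$ induces a connected subgraph of $G*v$. A shortest path in $G\setminus v$ from any vertex to $N(v)$ is still present in $G*v$.
\end{proof}

\subsection{Cut-rank function}
For disjoint $X,Y\subseteq V$, let $\rho^*_G(X,Y)$ be the rank of $M[X,Y]$. Put
\[\rho_G(X)=\rho_G^*(X,\ov X),\qquad \kappa_G(X,Y)=\min\{\rho_G(Z):X\subseteq Z\subseteq\ov Y\}.\]
We call $X$ \emph{thin} if $\rho_G(X)\le1$. Thus $G$ is prime if and only if no thin set $X$ has $\abs X,\abs{\ov X}\ge2$. Prime graphs with at least four vertices are connected. Given a thin set $X$, a vertex is \emph{active} if it has a neighbor on the other side of $(X,\ov X)$. Any two active vertices on opposite sides are adjacent.

\begin{LEM}[See {\cite{Oum,OS}} and {\cite[Section 2]{KO}}]\label{lem:rank}\leavevmode
\begin{enumerate}
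\item Locally equivalent graphs have the same function $\rho$.
\item $\rho^*(X,Y)+\rho^*(X',Y')\ge\rho^*(X\cap X',Y\cup Y')+\rho^*(X\cup X',Y\cap Y')$. In particular, $\rho$ is submodular.
\item If $(X_1,X_2)$ and $(Y_1,Y_2)$ are partitions of $V\setminus\{v\}$, then
\[\rho_{G\setminus v}(X_1)+\rho_{G*v\setminus v}(Y_1)\ge\rho_G(X_1\cap Y_1)+\rho_G(X_2\cap Y_2)-1.\]
\end{enumerate}
\end{LEM}

The next lemma is a form of Oum's linking theorem \cite{Oum}, and the one after it is due to H{\o}yer, Mhalla, and Perdrix \cite{HMP}. We include the short proofs.

\begin{LEM}\label{lem:link}
For disjoint $S,T\subseteq V$, local complementations at vertices outside $S\cup T$ yield a graph $G'$ with $\rho^*_{G'}(S,T)=\kappa_G(S,T)$.
\end{LEM}
\begin{proof}
Let $v\notin S\cup T$. By Lemma~\ref{lem:rank}(3), the value of $\kappa(S,T)$ cannot drop in both $G\setminus v$ and $G*v\setminus v$. Apply induction to one in which it does not drop.
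\end{proof}

\begin{LEM}\label{lem:small}
If $\rho_G(X)<\abs X$, then in some graph locally equivalent to $G$, a vertex of $X$ has no neighbor outside $X$.
\end{LEM}
\begin{proof}
Choose a locally equivalent graph and a nonempty $D\subseteq X$ whose traces on $\ov X$ sum to zero, with $\abs D$ minimum. Suppose $\abs D\ge2$, and let $v\in D$. By minimality $v$ has a neighbor $u\notin X$, and $u$ has an even number of neighbors in $D$. Local complementation at $u$ keeps the sum zero and changes the parity of $\abs{N(v)\cap D}$. So we may assume that this number is odd. After local complementation at $v$, the traces of $D\setminus\{v\}$ sum to zero, a contradiction.
\end{proof}

\subsection{Matched sequences and half graphs}
Let $A,B$ be disjoint vertex sets. A vertex outside $A\cup B$ is \emph{uniform} on $(A,B)$ if its traces on $A$ and on $B$ are both constant. Two vertices $x,y\notin A\cup B$ \emph{mark} $(A,B)$ if all vertices of $A$ have one nonzero trace on $\{x,y\}$ and all vertices of $B$ have another nonzero trace.

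Consider disjoint pairs $(a_1,b_1),\dots,(a_r,b_r)$ such that each of the two \emph{sides} $A=\{a_1,\dots,a_r\}$ and $B=\{b_1,\dots,b_r\}$ is a clique or a stable set. This sequence is a \emph{half graph} if $a_i$ is adjacent to $b_j$ exactly when $i\le j$. It is \emph{matched} if for some $\alpha\in\F$ we have $M_{a_ib_j}=\alpha$ exactly when $i\ne j$. The following is a variant of \cite[Lemma 2.7]{KO}.

\begin{LEM}\label{lem:matched}
If two vertices mark the sides of a matched sequence of $n+2$ pairs, then the graph has $K_n\mat K_n$ as a vertex-minor.
\end{LEM}
\begin{proof}
Let $Q=\left(\begin{smallmatrix}\sigma&\alpha\\ \alpha&\tau\end{smallmatrix}\right)$, where $\sigma=M_{a_1a_2}$ and $\tau=M_{b_1b_2}$. The adjacencies of the marking vertices $x,y$ to $A$ and $B$ form independent vectors $u_x,u_y\in\F^2$. Local complementation at $x$ preserves the hypotheses and adds $u_xu_x^{\mathsf T}$ to $Q$, and similarly for $y$. So we may assume $Q\neq0$. If $Q$ is singular, then $Q=uu^{\mathsf T}$ for some $u\ne0$. One of $u_x,u_y$ differs from $u$, so one more local complementation makes $Q$ nonsingular.

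If now $\alpha=0$, then $\sigma=\tau=1$ and we are done. Otherwise we may assume $\tau=0$ by symmetry. By complementing at $b_{n+2}$ if necessary and deleting the last pair, we get $\sigma=1$. Complementing at $a_{n+1}$ and then at $b_{n+1}$ turns the first $n$ pairs into $K_n\mat K_n$.
\end{proof}

\section{Obtaining a large degree in a connected graph}\label{sec:degree}
The following proposition is modeled on the bound of Lemos and Oxley \cite{LO}. The set $W$ in the proof plays the role of a circuit, which cannot meet a cocircuit in exactly one element.

\begin{PROP}\label{prop:degree}
Every connected graph on $N$ vertices is locally equivalent to a graph with a vertex of degree at least $\sqrt{N-1}$.
\end{PROP}
\begin{proof}
Suppose that $G$ is connected and that all graphs locally equivalent to it have maximum degree at most $d$, where $d\ge1$. Fix a vertex $x$. We prove by induction on $N$ that local complementations at vertices other than $x$ can give $x$ degree at least $(N-1)/d$. This implies $d^2\ge N-1$.

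Assume $N>1$. Let $u\in N(x)$ and $W=(N(u)\cup\{u\})\setminus\{x\}$, so that $1\le\abs W\le d$. The only neighbor of $u$ outside $W$ is $x$, and hence $\rho_G(W)>\rho_{G\setminus x}(W)$. Local complementations at vertices other than $x$ preserve this inequality. So after any sequence of them, $x$ has a neighbor in $W$.

By Lemma~\ref{lem:conn}, we can make $G\setminus W$ connected by local complementations in $W$. By induction, further local complementations give $x$ at least $(N-1-d)/d$ neighbors outside $W$. It has another one in $W$.
\end{proof}

\section{Obtaining a long cycle from nested cuts}\label{sec:cuts}
A vertex set is \emph{rich} if it cannot be partitioned into three thin sets. We will prove the following proposition.

\begin{PROP}\label{prop:chain}
Let $(Y_0,\dots,Y_g)$ be a partition of the vertex set of a graph $H$ such that
\begin{enumerate}[(a)]
\item $\rho_H(Y_0\cup\dots\cup Y_i)\le2$ for all $i$, and $\kappa_H(Y_0,Y_g)=2$,
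\item neither $Y_0$ nor $Y_g$ can be partitioned into two thin sets,
\item at least $840n$ of $Y_1,\dots,Y_{g-1}$ are rich.
\end{enumerate}
Then $H$ is not $n$-free.
\end{PROP}

\subsection{Lemmas on half graphs and thin sets}
As in \cite[Lemma 2.8]{KO}, we turn a half graph into a path.

\begin{LEM}\label{lem:half}
Let $(a_1,b_1),\dots,(a_{2n},b_{2n})$ be a half graph in an $n$-free graph $H$, and suppose that all other vertices are uniform on its sides. Then there are a graph $H'$ locally equivalent to $H$ and a set $P$ such that
\begin{enumerate}
\item $a_i,b_i\in P$ for $i\le n$ and $a_i,b_i\notin P$ for $i>n$,
\item $a_nb_na_{n+1}b_{n+1}$ is a path of $H'$ whose internal vertices have degree two,
\item $b_na_{n+1}$ is the only edge of $H'$ leaving $P$.
\end{enumerate}
In particular, $P$ is thin in $H$.
\end{LEM}
\begin{proof}
Every interval $I$ of the sequence $a_1,b_1,\dots,a_{2n},b_{2n}$ has $\rho(I)\le2$, because its vertices on one side all have the same trace on $\ov I$.

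If both sides are stable, then pivoting $a_1b_1,a_2b_2,\dots$ in turn makes $a_1b_1a_2b_2\dots a_{2n}b_{2n}$ an induced path. If exactly one side is a clique, then local complementation at $b_{2n}$ or at $a_1$ reduces to this case. If both sides are cliques, then in $H*a_1$ the pairs $(b_i,a_{i+1})$ form a half graph with stable sides, and we obtain the induced path $b_1a_2\dots b_{2n-1}a_{2n}$.

Let $H'$ be the resulting graph and let $I$ be the interior of the path. The traces on $I$ of the two ends of the path are the unit vectors of the first and last vertices of $I$. Since $\rho(I)\le2$, no other vertex of $I$ has a neighbor outside $I$. This gives (2).

A shortest cycle of $H'$ through $e=b_na_{n+1}$ would be induced and would contain $I$, which has at least $4n-4\ge n$ vertices. So $e$ is in no cycle. Let $P$ be the vertex set of the component of $H'-e$ containing $b_n$. Then (3) holds, and (1) holds unless both sides are cliques. But in that case $\rho^*_H(\{a_n,b_n\},\{a_{n+1},b_{n+1}\})=2$, which is impossible as $P$ is thin.
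\end{proof}

The next lemma will be used to verify condition (b).

\begin{LEM}\label{lem:end}
Let $\rho(Y)=2$ and let $x,y\in Y$ be adjacent. If no thin subset of $Y$ contains both $x$ and $y$, and $\rho^*(\{x,y\},\ov Y)\le1$, then $Y$ cannot be partitioned into two thin sets.
\end{LEM}
\begin{proof}
In such a partition $x$ and $y$ lie in different parts, and each is active for its part. So every nonzero trace on $\ov Y$ of a vertex in $Y$ equals that of $x$ or $y$. This gives $\rho(Y)\le1$.
\end{proof}

\subsection{Treating nested cuts}
\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Suppose that $H$ is $n$-free. The hypotheses depend only on $\rho_H$. By Lemma~\ref{lem:link}, we may therefore assume that $M[S,T]$ is nonsingular for some $2$-element sets $S\subseteq Y_0$ and $T\subseteq Y_g$. By (a),
\begin{equation}\label{eq:beta}
M_{uw}=M[u,T]\,M[S,T]^{-1}M[S,w]\qquad(u\in Y_i,\ w\in Y_j,\ i<j).
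\end{equation}
For $u\notin Y_0\cup Y_g$, let $p(u)\in\F^4$ be its trace on $S\cup T$. For two such vertices, the right side of \eqref{eq:beta} is $\beta(p(u),p(w))$ for a bilinear form $\beta$, and the alternating form $\omega(p,p')=\beta(p,p')+\beta(p',p)$ is nondegenerate. Moreover the trace of $u$ on the complement of its part is a linear function of $p(u)$. Hence local complementation at a vertex with $p(u)=0$ changes only edges inside its part.

Call an ordered pair $(u,w)$ \emph{special} if $p(u)$ and $p(w)$ are distinct and nonzero and $M_{uw}\ne\beta(p(u),p(w))$. We claim that, after such local complementations, each rich part $Y$ among $Y_1,\dots,Y_{g-1}$ contains a special pair.

If $\omega(p(u),p(w))=1$ for some $u,w\in Y$, then $(u,w)$ or $(w,u)$ is special. Otherwise $p(Y)$ spans a totally isotropic subspace, so $p$ takes at most three nonzero values on $Y$. Let $D$ be the graph on $Y$ in which distinct $u,w$ are adjacent when $M_{uw}\neq\beta(p(u),p(w))$. If $X$ is a union of components of $D$, then the trace of $u\in X$ on $\ov X$ is a linear function of $p(u)$. Thus some component contains two different nonzero values, since otherwise grouping the components by value would partition $Y$ into three thin sets. Take a shortest path in $D$ whose ends $u,w$ have different nonzero values. Its internal vertices have value zero, so $D$ and $H$ agree on all pairs involving them. If there are no internal vertices, then $(u,w)$ is special. Otherwise, complementing at them in order changes $M_{uw}$ and makes $(u,w)$ special. This proves the claim.

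There are $210$ ordered pairs of distinct nonzero vectors in $\F^4$. So there are $4n$ parts whose special pairs have the same values $(p,p')$. If $\omega(p,p')=0$, then these pairs form a matched sequence. As $p$ and $p'$ are independent, two vertices of $S\cup T$ mark its sides, contrary to Lemma~\ref{lem:matched}.

So, exchanging $p$ and $p'$ if necessary, $\beta(p,p')=1$ and $\beta(p',p)=0$. From the $4n$ parts in order, pick vertices $a_1,b_1,\dots,a_{2n},b_{2n}$ with $p(a_i)=p$ and $p(b_i)=p'$. They form a half graph. Let $H_1$ be the subgraph induced on these vertices and $Y_0\cup Y_g$. Apply Lemma~\ref{lem:half} to $H_1$ to obtain $H'$ and $P$. For the rest of the proof, complements and ranks are taken in $H'$.

Let $Y=Y_0\cup\{a_i,b_i:i\le n\}$. By (2) and (3) of Lemma~\ref{lem:half}, the matrix of the cut $(Y,\ov Y)$ is block diagonal, and
\[2\ge\rho(Y)=1+\rho^*(Y\cap P,P\setminus Y)+\rho^*(Y\setminus P,\ov P\setminus Y).\]
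If the middle term is zero, then $Y\cap P$ and $Y\setminus P$ are thin. If the last term is zero, then $\ov Y\cap P$ and $\ov Y\setminus P$ are thin. By symmetry, assume that $Y$ is partitioned into thin sets $P_1,P_2$. Since $P_i\cup Y_0$ contains $S$ and avoids $T$,
\[\rho(P_i\cap Y_0)\le\rho(P_i)+\rho(Y_0)-\rho(P_i\cup Y_0)\le1.\]
In $H$, the traces on $Y_0$ of the vertices of $T$ span those of all vertices outside $Y_0$. So subsets of $Y_0$ have the same cut-rank in $H$, $H_1$, and $H'$. This contradicts (b).
\end{proof}

\subsection{Linking two pairs by few vertices}
From now on, let $s=3400n$. The ordering in the next proof comes from a standard uncrossing argument; compare \cite{GGW}.

\begin{LEM}\label{lem:short}
Let $G$ be prime and $n$-free, and let $S,T$ be disjoint pairs of adjacent vertices. Then $\kappa_{G[S\cup T\cup W]}(S,T)=2$ for some $W\subseteq\ov{S\cup T}$ with $\abs W\le s-2$.
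\end{LEM}
\begin{proof}
Since $G$ is prime, $\kappa_G(S,T)=2$. Choose $W$ minimal such that $H=G[S\cup T\cup W]$ has $\kappa_H(S,T)=2$, and work in $H$. Call $X$ \emph{tight} if $S\subseteq X\subseteq S\cup W$ and $\rho(X)=2$. The sets $S$ and $S\cup W$ are tight, and by submodularity so are unions and intersections of tight sets.

For each $v\in W$, minimality gives a partition $(X,X')$ of $V(H)\setminus\{v\}$ with $S\subseteq X$, $T\subseteq X'$, and $\rho^*(X,X')\le1$. Both $X$ and $X\cup\{v\}$ are tight. Thus any two vertices of $W$ are separated by a tight set, and a maximal chain of tight sets grows by one vertex at a time. Let $v_1,\dots,v_r$ be the resulting order of $W$.

Let $v=v_i$, $Y=S\cup\{v_1,\dots,v_{i-1}\}$, and $Y'=T\cup\{v_{i+1},\dots,v_r\}$. Lemma~\ref{lem:rank}(2), applied to $(X,X')$ and $(Y,Y'\cup\{v\})$, gives $\rho^*(X\cup Y,X'\cap Y')\le1$. Applying it to this last pair and $(Y\cup\{v\},Y')$ gives
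\begin{equation}\label{eq:guts}
\rho^*(Y,Y')\le1.
\end{equation}
As $Y$ and $Y\cup\{v\}$ are tight, $v$ has a neighbor in $Y$, and its trace on $Y'$ is nonzero and differs from that of every vertex in $Y$.

It follows that no thin subset of $W$ has two or more vertices. Indeed, its first and last vertices would both be active, and so would have the same trace on the vertices after the last one. Hence every $4$-element subset of $W$ is rich.

Suppose that $r\ge 3360n+2$. By \eqref{eq:guts} and Lemma~\ref{lem:end}, neither $S\cup\{v_1\}$ nor $T\cup\{v_r\}$ can be partitioned into two thin sets. Cutting $v_2,\dots,v_{r-1}$ into consecutive groups of four and a remainder, we contradict Proposition~\ref{prop:chain}.
\end{proof}

\begin{COR}\label{cor:short}
Let $G$ be prime and $n$-free, and let $S,T$ be disjoint $2$-element sets with an edge between them. Then $\kappa_{G[S\cup T\cup W]}(S,T)=2$ for some $W$ with $\abs W\le s$.
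\end{COR}
\begin{proof}
We may assume $\rho^*(S,T)=1$. As $G$ is prime, there are $v,v'\notin S\cup T$ with $\rho^*(S,T\cup\{v\})=\rho^*(S\cup\{v'\},T)=2$. In an induced subgraph containing these vertices, a thin set that contains $S$ and avoids $T$ must contain $v$ and avoid $v'$. If $v=v'$, take $W=\{v\}$. Otherwise apply Lemma~\ref{lem:short} to an edge from $v$ to $S$ and an edge from $v'$ to $T$, and add $v,v'$ to the resulting set.
\end{proof}

\section{Separating the neighbors of two vertices}\label{sec:two}
A set $P$ \emph{divides} a set $F$ if $F\cap P$ and $F\setminus P$ are both nonempty. A family of pairwise disjoint vertex sets is \emph{$c$-tied} if every $P\subseteq V$ divides at most $c\,\rho(P)$ of its members. This property passes to subfamilies and is invariant under local complementation. Our goal here is the following.

\begin{PROP}\label{prop:two}
There is an integer $k=2^{O(n)}$ such that the following holds. If $x,y$ are distinct vertices of a prime $n$-free graph, then a $c$-tied family has at most $2ck$ members $F$ that avoid $x,y$ and satisfy $\rho^*(F,\{x,y\})=2$.
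\end{PROP}

Ding, Oporowski, Oxley, and Vertigan \cite{DOOV} showed that a bipartite graph with many distinct neighborhoods contains a large matching, complement of a matching, or half graph. We find these patterns in a matrix of large rank, having arranged beforehand that a half graph will close up into a cycle.

\begin{LEM}\label{lem:mark}
There is an integer $k_0=2^{O(n)}$ such that if $x,y$ mark $(A,B)$ in a prime $n$-free graph, then $\rho^*(A,B)<k_0$.
\end{LEM}
\begin{proof}
Let $r=4^{4(n+2)}$, $R=5^{2s+4+32(2n+1)}$, and $k_0=4r^2R$. Suppose $\rho^*(A,B)\ge k_0$. We will repeatedly replace $A$ and $B$ by subsets.

First, a nonsingular submatrix of $M[A,B]$ of order $2rd$ has a row with more than $d$ ones, and likewise such a column. Suppose there is no such row. Permute the columns to put ones on the diagonal. The other ones define a digraph of out-degree less than $d$, so there is an $r\times r$ identity submatrix. Ramsey's theorem with four colors then gives a matched sequence of $n+2$ pairs, contrary to Lemma~\ref{lem:matched}.

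Using this once for rows and once for columns, we find $a_0\in A$ and $b_0\in B$, and then shrink $A$ and $B$ to sets avoiding them, so that $a_0$ is adjacent to all of $B$, $b_0$ is adjacent to all of $A$, and $\rho^*(A,B)\ge R$. Let $Z$ consist of $x,y,a_0,b_0$ and, if $xy$ is an edge, the sets given by Corollary~\ref{cor:short} for $(\{x,a_0\},\{y,b_0\})$ and $(\{y,a_0\},\{x,b_0\})$. Then $\abs Z\le2s+4$.

If $\rho^*(A,B)\ge5d$ for an integer $d\ge1$, then we can make any given vertex $z$ uniform while keeping rank at least $d$. To do so, remove $z$ from $A\cup B$, split both sets by adjacency to $z$, and keep the block of largest rank among the four. Do this for all $z\in Z$.

Now repeat the following $16(2n+1)$ times. Choose $a\in A$ having both a neighbor and a non-neighbor in $B$. Make $a$ uniform, and let $\alpha$ be its adjacency to the new $B$. Choose $b$ in the previous $B$ with $M_{ab}\ne\alpha$, and make $b$ uniform. Each pair $(a,b)$ has one of $16$ adjacency patterns to the remaining sets. So we obtain $2n+1$ pairs $(a_i,b_i)$, each side being a clique or a stable set, and $\alpha,\alpha'\in\F$ with
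\[M_{a_ib_j}=\alpha,\qquad M_{a_jb_i}=\alpha'\quad(i<j),\qquad M_{a_ib_i}=\alpha+1.\]
By Lemma~\ref{lem:matched}, $\alpha\ne\alpha'$. If $\alpha=0$ reverse the order, and if $\alpha=1$ use the pairs $(a_i,b_{i+1})$. After renaming, we have a half graph $(a_1,b_1),\dots,(a_{2n},b_{2n})$.

Apply Lemma~\ref{lem:half} to the subgraph induced on $Z$ and this half graph, obtaining a thin set $P$. The set $\{x,y\}$ has rank two to both $\{a_1,b_1\}\subseteq P$ and $\{a_{2n},b_{2n}\}\subseteq\ov P$. So we may assume that $x\in P$ and $y\notin P$. Both are active, and hence $xy$ is an edge. Since $b_1a_{2n}$ is not an edge, $b_1$ and $a_{2n}$ are not both active.

If $a_0\notin P$, then $a_0$ and $b_1$ are active. Then $x$ is adjacent to $a_0$, hence to $a_{2n}$, and $a_{2n}$ is active too. If $b_0\in P$, then $b_0$ and $a_{2n}$ are active. Then $y$ is adjacent to $b_0$, hence to $b_1$, and $b_1$ is active too. Therefore $P$ contains $\{x,a_0\}$ and avoids $\{y,b_0\}$, contrary to the choice of $Z$.
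\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $k=2k_0$. Let $V_1,V_2,V_3$ be the sets of vertices having the three nonzero traces on $\{x,y\}$. Local complementations at vertices with trace zero do not change these sets. Lemma~\ref{lem:link}, applied in $G\setminus\{x,y\}$, and Lemma~\ref{lem:mark} thus give
\[\kappa_{G\setminus\{x,y\}}(V_1,V_2\cup V_3)\le2k_0-2.\]
So some $P_1$ with $\rho_G(P_1)\le k$ contains $V_1$ and avoids $V_2\cup V_3$. Define $P_2$ similarly for $V_2$. A set $F$ as in the statement meets two of $V_1,V_2,V_3$, and so is divided by $P_1$ or $P_2$.
\end{proof}

\section{Tied pairs in a neighborhood}\label{sec:nbhd}
This section is devoted to the following proposition.

\begin{PROP}\label{prop:nbhd}
There is an integer $m=2^{O(n)}$ such that in a prime $n$-free graph, no set $N(x)$ contains a $2$-tied family of $m$ pairs.
\end{PROP}

Like the fibers of the brooms in \cite{KO}, our sets grow by adding blocking vertices, a notion that goes back to Geelen's blocking sequences \cite{Geelen}. The saving comes from growing all the sets first and then working backwards.

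\subsection{Blocking vertices}
Fix a vertex $x$. A set is \emph{rooted} if it avoids $x$ and meets $N(x)$. A vertex $v\notin F$ \emph{blocks} a rooted set $F$ if its trace on $F$ is not a multiple of the trace of $x$. Thus for $a\in F\cap N(x)$, a vertex $v\notin F$ fails to block $F$ if and only if
\begin{equation}\label{eq:block}
M_{vu}=M_{va}M_{xu}\quad\text{for all }u\in F.
\end{equation}
A vertex \emph{touches} $F$ if it belongs to $F$ or blocks $F$. It then touches every rooted superset of $F$. The vertex $x$ touches no rooted set. A rooted set with at least two vertices is \emph{solid} if it induces a connected subgraph in both $G$ and $G*x$. The next lemma holds in every graph.

\begin{LEM}\label{lem:tied}\leavevmode
\begin{enumerate}
\item If $v$ touches a solid set $F$, then $F\cup\{v\}$ is solid.
\item Suppose that for each member $F$ of a $c$-tied family of rooted sets, a vertex $v_F$ blocks $F$ and touches no other member. Then the sets $F\cup\{v_F\}$ form a $(c+2)$-tied family.
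\item A family of solid sets is $2$-tied if no vertex of a member touches another member.
\end{enumerate}
\end{LEM}
\begin{proof}
A vertex blocking $F$ has a neighbor in $F$ in both $G$ and $G*x$, which proves (1).

Suppose that $D_1,\dots,D_r\subseteq P\setminus\{x\}$ and $w_1,\dots,w_r\notin P$, and that the trace of $w_j$ on $D_i$ is a multiple of that of $x$ exactly when $i\ne j$. Then the traces of the $w_j$ on $P$ are independent, so $r\le\rho(P)$. We use this for both $P$ and $\ov P$.

In (2) the new sets are disjoint. If $P$ divides $F\cup\{v_F\}$ but not $F$, then $F$ and $v_F$ lie on opposite sides. By the observation, this happens for at most $2\rho(P)$ members.

For (3), suppose $P$ divides a member into $F_1,F_2$, and let $\xi_1,\xi_2$ be the traces of $x$ on them. By solidity, $M[F_1,F_2]$ is neither zero nor $\xi_1^{\mathsf T}\xi_2$. So it has a column that is not a multiple of $\xi_1^{\mathsf T}$ or a row that is not a multiple of $\xi_2$. By the observation, each alternative occurs for at most $\rho(P)$ members.
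\end{proof}

For the rest of the section, suppose that $G$ is prime and $n$-free and that $N(x)$ contains a $2$-tied family of $m$ pairs. Here $m=2^{c_0n}$, and we will reach a contradiction when $c_0$ is a sufficiently large absolute constant. Fix $y\in N(x)$ and let $K=16k+1$. By Proposition~\ref{prop:two}, a vertex touches at most $2ck+1$ members of a $c$-tied family of rooted sets.

\begin{LEM}\label{lem:seed}
There are at least $m/(27k)^3-2$ disjoint solid sets, each of size at most four and avoiding $y$, such that every vertex touches at most $K$ of them.
\end{LEM}
\begin{proof}
Discard the pair containing $y$, if there is one. For each remaining pair $\{a,u_0\}$, consider the digraph on $V\setminus\{a,x\}$ with an arc from $u$ to $v$ when $v$ blocks $\{a,u\}$; compare \cite{Cunningham}. By \eqref{eq:block}, the vertices reachable from $u_0$ form a thin set together with $a$. Since $G$ is prime, $y$ is reachable. Let $u_0u_1u_2\dots$ be a shortest directed path to $y$. Then $u_{p+1}$ blocks $\{a,u_0,\dots,u_p\}$ and $u_{p+2}$ does not.

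We add $u_1,u_2,u_3$ to the pairs in three rounds. In each round the current family is $6$-tied, so each next vertex touches at most $13k$ members. Keep a fraction at least $1/(27k)$ of the members so that no next vertex touches another kept member. Apply Lemma~\ref{lem:tied}(2), and discard the member containing $y$, if any. We end with an $8$-tied family of at least $m/(27k)^3-2$ sets $\{a,u_0,u_1,u_2,u_3\}$. It suffices to find a solid subset of size at most four in each.

If some $u_p$ is not in $N(x)$, then the first such vertex has a neighbor among the earlier ones, and these two vertices form a solid set. Otherwise all five vertices lie in $N(x)$, and they form a chain in the sense of \cite{CKOS}. It is then enough to find an induced path on four vertices, as this path is self-complementary. Up to complementation and exchanging $a$ with $u_0$, we may assume that $au_0$ and $u_0u_1$ are non-edges and $au_1$ is an edge. If $u_2$ is not adjacent to $u_1$, it is adjacent to $a$ and $u_0$, and $u_1au_2u_0$ is induced. Otherwise $u_1$ is the only earlier neighbor of $u_2$. Then either the only earlier neighbor of $u_3$ is $u_2$, giving $au_1u_2u_3$, or its earlier neighbors are $a,u_0,u_1$, giving $u_0u_3u_1u_2$.
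\end{proof}

Let $F_j^0$ be one of these solid sets, and fix $a_j\in F^0_j\cap N(x)$. Apply Lemma~\ref{lem:short} to an edge of $F_j^0$ and the edge $xy$, obtaining $W_j$. Every set between $F_j^0$ and $F_j^0\cup W_j$ is blocked by a vertex of $W_j\cup\{y\}$. So we can define solid sets
\[F_j^p=F_j^{p-1}\cup\{v_j^p\},\qquad\text{where $v_j^p\in W_j$ blocks $F_j^{p-1}$},\]
stopping at the first set blocked by $y$. This takes at most $s$ steps. Let $I$ be a set of at least a $1/(s+1)$ fraction of the indices for which the number of steps is the same, say $t_0$. Since $\abs I>K$, we have $t_0\ge1$. Note that for $p\ge1$, every vertex of $F_j^p$ touches $F_j^{p-1}$.

For $1\le q\le t_0$, indices $i,j\in I$ are \emph{$q$-compatible} if no vertex of $F_i^q$ touches $F_j^{q-1}$ and no vertex of $F_j^q$ touches $F_i^{q-1}$. Lemma~\ref{lem:tied}(3) and (2) give the following.

\begin{LEM}\label{lem:compatible}
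For pairwise $q$-compatible indices $j$, the sets $F_j^q$ form a $4$-tied family in every induced subgraph containing them and $x$.\qed
\end{LEM}

\subsection{Building nested cuts}
A \emph{stage} is a tuple $(Z,J,t,h)$ with $\{x,y\}\subseteq Z\subseteq V$, $J\subseteq I$, and $1\le h\le t\le t_0$, such that
\begin{enumerate}[(S1)]
\item for $j\in J$, every $X$ with $F_j^t\subseteq X\subseteq V\setminus\{x,y\}$ is blocked by a vertex of $Z$,
\item for $j\in J$, no vertex of $Z$ touches $F_j^{h-1}$ and some vertex of $Z$ touches $F_j^h$,
\item the traces of $a_j$ and of $v_j^h$ on $Z$ do not depend on $j\in J$.
\end{enumerate}
By (S2), $Z$ is disjoint from $F_j^h$. By \eqref{eq:block}, each vertex of $F_j^{h-1}$ has trace on $Z$ equal to zero or to that of $a_j$. With (S3), this shows that a single vertex of $Z$ blocks all $F_j^h$ with $j\in J$, and that
\begin{equation}\label{eq:two}
\rho^*\Bigl(Z,\bigcup_{j\in J}F_j^h\Bigr)\le2.
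\end{equation}
The \emph{domain} of the stage is $Z\cup\bigcup_{j\in J}F_j^t$, and its \emph{weight} is $\abs J\,100^{-h}4^{-t}$.

\begin{LEM}\label{lem:first}
There is a stage $(Z,J,t_0,h)$ with $h<t_0$ and weight at least $m/2^{O(n)}$.
\end{LEM}
\begin{proof}
Let $z$ be a vertex touching $F_j^{t_0-1}$ for the largest number $d$ of indices $j\in I$. For each $i$, the vertices of $F_i^{t_0}$ together touch at most $(s+4)d$ of these sets. So there are at least $\abs I/(2(s+4)d+1)$ pairwise $t_0$-compatible indices. As $y$ blocks every $F_j^{t_0}$, Lemma~\ref{lem:compatible} and Proposition~\ref{prop:two} bound this number by $8k$. Hence $d\ge m/2^{O(n)}$.

For at least $d/s$ indices $j$, the least $p$ such that $z$ touches $F_j^p$ has a common value $h<t_0$. Since $d/s>K$, we have $h\ge1$. Put $Z=\{x,y,z\}$, and keep at least a $1/64$ fraction of these indices so that (S3) holds. Then (S2) holds by the choice of $h$, and (S1) holds because $y$ blocks $F_j^{t_0}$.
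\end{proof}

The next lemma is the heart of the proof. A single step may discard almost all indices, but only when $t$ or $h$ decreases enough to compensate.

\begin{LEM}\label{lem:step}
Let $(Z,J,t,h)$ be a stage with $\abs J>6(s+5)K\,100^s$. Then there are $i\in J$ and a stage $(Z',J',t',h')$ such that
\begin{enumerate}
\item $J'\subseteq J$, $t'\le h$, and every $j\in J'$ is $t'$-compatible with $i$,
\item $Z'$ contains $Z\cup F_i^t$ and is contained in the old domain,
\item the new weight is at least $1/768$ times the old weight.
\end{enumerate}
\end{LEM}
\begin{proof}
For $w$ in the domain and $0\le p\le h$, let $J(w,p)$ be the set of $j\in J$ such that $w$ touches $F_j^p$. Choose $(z,q)$ maximizing $\abs{J(z,q)}\,100^{-q}$, and put $J_1=J(z,q)$ and $\mu=\abs{J_1}$. Then
\begin{equation}\label{eq:popular}
\mu\ge100^{q-h}\abs J,\qquad \abs{J(w,p)}\le100^{p-q}\mu\quad\text{for all such $w,p$}.
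\end{equation}
In particular $\mu>K$, so $q\ge1$.

\smallskip\noindent\emph{Choosing $i$.}
We first count the ordered pairs in $J_1^2$ that are not $q$-compatible. For such a pair $(i,j)$, let $p<q$ be least such that a vertex of $F_i^q$ touches $F_j^p$ or a vertex of $F_j^q$ touches $F_i^p$. By symmetry, say $w\in F_i^q$ touches $F_j^p$.

Suppose that $p\ge1$ and $w\in F_i^{p-1}$. No vertex of $F_j^p$ touches $F_i^{p-1}$, so $w,a_i\notin F_j^p$, and by \eqref{eq:block} the trace of $w$ on $F_j^p$ is a multiple of that of $a_i$. Thus $a_i$ also blocks $F_j^p$. Hence we may take $w\in\{a_i,v_i^p,\dots,v_i^q\}$ if $p\ge1$, and $w\in F_i^q$ if $p=0$. Given $i$ and $p$, there are at most $q-p+4$ choices of $w$. By \eqref{eq:popular}, the number of incompatible pairs is at most
\[2\mu^2\sum_{d\ge1}(d+4)100^{-d}<\mu^2/3.\]

Call a $q$-compatible pair $(i,j)\in J_1^2$ \emph{good} if $a_i$ blocks $F_j^q$ or $a_j$ does not block $F_i^q$. At least one of $(i,j)$ and $(j,i)$ is good. So there are $i\in J_1$ and $J_2\subseteq J_1$ with $\abs{J_2}\ge\mu/3$ such that $(i,j)$ is good for all $j\in J_2$. Put
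\[Z'=Z\cup F_i^t\cup\{z\},\qquad t'=q.\]

\smallskip\noindent\emph{Verifying (S1).}
Let $j\in J_2$. Suppose that $F_j^q\subseteq X\subseteq V\setminus\{x,y\}$ and that no vertex of $Z'$ blocks $X$. Then every vertex of $Z'$ touching a rooted subset of $X$ lies in $X$. In particular $z\in X$.

Let $D\subseteq Z'$ be a solid set meeting $X$, and suppose that the trace of $a_j$ on $D\setminus X$ is $\varepsilon$ times that of $x$ for some $\varepsilon\in\F$. We claim that $D\subseteq X$. Indeed, for $u\in D\cap X$ and $v\in D\setminus X$, \eqref{eq:block} gives
\[M_{vu}=M_{va_j}M_{xu}=\varepsilon M_{vx}M_{xu}.\]
So there are no edges between $D\cap X$ and $D\setminus X$ in $G$ if $\varepsilon=0$, or in $G*x$ if $\varepsilon=1$. The claim follows.

If $a_i$ blocks $F_j^q$, then $a_i\in X$, and by compatibility the claim applies to $D=F_i^{q-1}$. Otherwise $a_j$ does not touch $F_i^q$, and the claim applies to $D=F_i^q\cup\{z\}$, which is solid by Lemma~\ref{lem:tied}(1). In both cases $F_i^{q-1}\subseteq X$. Then $v_i^q,\dots,v_i^t$ lie in $X$ in turn, so $F_i^t\subseteq X$. This contradicts (S1) for the old stage.

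\smallskip\noindent\emph{Arranging (S2) and (S3).}
For $j\in J_2$, let $h_j\le q$ be least such that a vertex of $Z'$ touches $F_j^{h_j}$. As $\sum_{p=0}^q2^{p-q-1}<1$, there is $h'\le q$ for which $J_3=\{j\in J_2:h_j=h'\}$ satisfies
\[\abs{J_3}\ge2^{h'-q-1}\abs{J_2}\ge100^{h'-h}\abs J/6>(s+5)K.\]
No vertex of $Z$ touches any $F_j^0$ with $j\in J$, and $\abs{Z'\setminus Z}\le s+5$. So $h'\ge1$, and (S2) holds for $J_3$.

It remains to count the possible traces of $a_j$ and $v_j^{h'}$ on $Z'$ for $j\in J_3$. On $Z$, the trace of $a_j$ is fixed and that of $v_j^{h'}$ has at most two values, since $h'\le h$. On $F_i^{q-1}$ each has at most two values, by compatibility. At most $t-q+2$ vertices of $Z'$ remain. So (S3) holds for some $J'\subseteq J_3$ with
\[\abs{J'}\ge\frac{\abs{J_3}}{8\cdot4^{t-q+2}}\ge\frac{100^{h'-h}\,4^{t'-t}\,\abs J}{768}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nbhd}]
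Start with the stage of Lemma~\ref{lem:first} and apply Lemma~\ref{lem:step} exactly $9(840n+2s+1)$ times. This is possible for large $c_0$, since $\abs J$ is at least the weight, which stays at least $m/2^{O(n)}$ with an implied constant independent of $c_0$. Along the sequence, the sets $Z$ increase and the domains decrease.

Neither $t$ nor $h$ ever increases, so at most $2s$ steps change $(t,h)$. Group the steps into consecutive blocks of nine. In at least $840n+1$ blocks, $(t,h)$ never changes; call these blocks \emph{flat}. Throughout a flat block $t=h<t_0$, because each step has $t'\le h\le t$.

Let $H$ be the subgraph induced on the set $Z$ at the end of the last flat block. The sets $Z$ at the beginnings and ends of the flat blocks are nested, and they define a partition $(Y_0,\dots,Y_g)$ of $V(H)$. Here $Y_0$ is the first of these sets and $Y_g$ is the set added during the last flat block. We verify the hypotheses of Proposition~\ref{prop:chain}.

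Since $V(H)$ lies in every domain, \eqref{eq:two} shows that the nested sets have cut-rank at most two in $H$. The set $Y_g$ contains the set $F_i^t$ chosen at the start of the last flat block. So (S1) for that stage gives $\kappa_H(\{x,y\},Y_g)=2$. This proves (a).

Let $Y$ be the part added during a flat block that starts at $(Z,J,t,t)$. It contains nine sets $F_i^t$ with pairwise $t$-compatible indices in $J$. Each is blocked by a vertex of $Z$, so none lies inside a thin subset of $Y$. If $Y$ were partitioned into three thin sets, each of the nine would be divided by the first or the second. But by Lemma~\ref{lem:compatible}, a thin set of $H$ divides at most four of them. So $Y$ is rich. This proves (c), and (b) for $Y_g$.

Finally, let $(Y_0,J,t,t)$ be the stage at the start of the first flat block. Since $t<t_0$, the vertex $y$ blocks no $F_j^t$, and by (S3) the entry $M_{ya_j}$ is the same for all $j\in J$. By \eqref{eq:block}, $\rho^*_H(\{x,y\},V(H)\setminus Y_0)\le1$. Lemma~\ref{lem:end} gives (b) for $Y_0$. Thus $H$ is not $n$-free, a contradiction.
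\end{proof}

\section{Main Theorem}\label{sec:main}
\begin{THM}\label{thm:main}
There is a constant $c$ such that for all $n\ge 3$, every prime graph with at least $2^{cn}$ vertices has a vertex-minor isomorphic to $C_n$ or $K_n\mat K_n$.
\end{THM}
In view of Propositions~\ref{prop:degree} and~\ref{prop:nbhd}, it remains to bound the size of a set that contains no large tied family of pairs.

\subsection{Sets with few tied pairs}
\begin{LEM}\label{lem:cover}
Suppose that $A\subseteq V(G)$ contains no $2$-tied family of $m$ pairs. Then there are a graph $G'$ locally equivalent to $G$ and a set $U$ such that $\rho(U)\le2m^2$, $\abs{U\cap A}\le4m^2$, and every component of $G'\setminus U$ has at most one vertex in $A$.
\end{LEM}
\begin{proof}
We first claim that if a vertex-minor $H$ of $G$ meets $A$, then some $X\subseteq V(H)$ satisfies
\begin{equation}\label{eq:piece}
\rho_H(X)\le2m\quad\text{and}\quad\rho_H(X)<\abs{X\cap A}\le4m.
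\end{equation}
We follow the argument of Oum and Seymour \cite{OS} for well-linked sets. Let $E=A\cap V(H)$. If $\abs E\le4m$, take $X=V(H)$. Otherwise, consider the symmetric submodular function $f(B)=\kappa_H(B,E\setminus B)$ on subsets of $E$, and choose $B$ minimal with $f(B)\le2m<\abs B$. It suffices to show that $\abs B\le4m$.

Suppose not. Removing an element changes $f$ by at most one, so $f(B)=2m$. The function $Y\mapsto\min\{f(Y'):Y\subseteq Y'\subseteq E\setminus B\}$ is the rank function of a matroid of rank $2m$ on $E\setminus B$. Partition a base $W$ into $m$ pairs. They are not $2$-tied, so some $P$ divides more than $\rho_G(P)$ of them. For $Z=P\cap E$ we get
\[f(Z)\le\rho_G(P)<\min(\abs{W\cap Z},\abs{W\setminus Z}).\]
Now $f(B\cup Z)=f(E\setminus(B\cup Z))\ge\abs{W\setminus Z}>f(Z)$, so $f(B\cap Z)<f(B)$ by submodularity. Similarly $f(B\setminus Z)<f(B)$. One of these two proper subsets of $B$ has more than $2m$ elements. This contradiction proves the claim.

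Choose $G'$ locally equivalent to $G$ and sets $\emptyset=U_0\subset\dots\subset U_r$, with $r$ maximum, such that for $1\le i\le r$,
\begin{itemize}
\item $\rho(U_i)\le2mi$ and $\abs{U_i\cap A}\le4mi$,
\item $G'$ has an edge $a_ib_i$ with both ends in $A\cap(U_i\setminus U_{i-1})$, and $N_{G'}(a_i)\subseteq U_i$.
\end{itemize}
The matrix $(M_{a_ib_j})$ of $G'$ is triangular with ones on the diagonal. So for any $P$, at most $\rho(P)$ indices have $a_i\in P$ and $b_i\notin P$, and likewise for $\ov P$. The pairs $\{a_i,b_i\}$ are therefore $2$-tied, and $r<m$.

Suppose a component $H$ of $G'\setminus U_r$ has two vertices in $A$. Take $X$ as in \eqref{eq:piece}. Then $U_{r+1}=U_r\cup X$ satisfies the first condition. By Lemma~\ref{lem:conn}, after local complementations in $H$ we may assume that $H_1=H\setminus(X\setminus A)$ is connected. As $\rho_{H_1}(X\cap A)<\abs{X\cap A}$, Lemma~\ref{lem:small} lets us assume further that some $a_{r+1}\in X\cap A$ has all its $H_1$-neighbors in $X\cap A$. Let $b_{r+1}$ be one of them. Performed in $G'$, these local complementations do not change the neighborhoods of $a_1,\dots,a_r$, which avoid $V(H)$. This contradicts the maximality of $r$. So $U=U_r$ is as required.
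\end{proof}

\subsection{Stable sets with distinct traces}
We use two known results. The first is obtained by applying the Balog--Szemer\'edi--Gowers theorem (see \cite[Section 2.5]{TV}) and then the polynomial Freiman--Ruzsa theorem \cite[Theorem 1.2]{GGMT}, and taking the span of the most popular coset.

\begin{THM}[\cite{GGMT,TV}]\label{thm:pfr}
There is a constant $C$ such that the following holds for all $\lambda\ge2$. If a nonempty set $\mathcal A\subseteq\F^r$ has at least $\abs{\mathcal A}^3/\lambda$ solutions to $a_1+a_2=a_3+a_4$, then some subspace of size at most $2\abs{\mathcal A}$ contains at least $\lambda^{-C}\abs{\mathcal A}$ elements of $\mathcal A$.
\end{THM}

\begin{THM}[Sauer \cite{Sauer}, Shelah \cite{Shelah}]\label{thm:sauer}
A subset of $\F^d$ with more than $\sum_{i<n}\binom di$ elements projects onto $\F^n$ on some $n$ coordinates.
\end{THM}

The reduction at the start of the next proof is contraction in a binary matroid, a familiar step in density bounds such as \cite{NNR}.

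\begin{LEM}\label{lem:traces}
Let $G$ be $n$-free and $r\ge1$. If the vertices of a stable set $S$ have distinct traces on a set $U\subseteq\ov S$ with $\abs U\le r$, then $\abs S\le(2^nr)^{O(1)}$.
\end{LEM}
\begin{proof}
Let $N$ be the initial size of $S$; we may assume $N\ge4r$. Let $\mathcal A$ be the set of traces. Suppose that some $v\in S$ has a nonzero trace $a$ which is the sum of at most $N/(4r)$ unordered pairs from $\mathcal A$. Pivot an edge $vu$ with $u\in U$, and remove $v$ from $S$ and $u$ from $U$. By \eqref{eq:pivot}, $S$ stays stable, and the traces are transformed by a linear map with kernel $\{0,a\}$. Remove one vertex of each pair whose traces now agree. In total $S$ loses at most $N/(4r)+1\le N/(2r)$ vertices.

This can be repeated at most $r$ times. At the end, $N/2\le\abs{\mathcal A}\le N$, and every nonzero element of $\mathcal A$ is the sum of more than $N/(2r)$ ordered pairs from $\mathcal A$. So Theorem~\ref{thm:pfr} applies with $\lambda=8r^2$. It gives at least $(8r^2)^{-C}N/2$ traces in a subspace of dimension $d\le\log_2(2N)$. These traces remain distinct on some $d$ coordinates.

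No $n$-element set $U'\subseteq U$ has all its subsets occurring as $N(v)\cap U'$ with $v\in S$. Otherwise, since $S$ is stable, local complementations in $S$ could change the adjacency of each pair in $U'$ independently and create $C_n$. By Theorem~\ref{thm:sauer},
\[(8r^2)^{-C}N/2\le\sum_{i<n}\binom di\le4^n(5/4)^d\le4^n(2N)^{1/3},\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a prime $n$-free graph on $N\ge4$ vertices. By Proposition~\ref{prop:degree}, we may assume that $A=N(x)$ has size at least $\sqrt{N-1}$ for some $x$. By Proposition~\ref{prop:nbhd}, Lemma~\ref{lem:cover} applies to $A$ with $m=2^{O(n)}$. Let $G'$ and $U$ be as in that lemma. Then $G'\setminus U$ has at least $\abs A-4m^2$ components, so it suffices to show that it has $2^{O(n)}$ components. We may assume it has at least three.

Work in $G'$, and let $U^*\subseteq U$ index a basis of the columns of $M[\ov U,U]$. Then $\abs{U^*}\le2m^2$. The components form a $1$-tied family, since one crossing edge from each divided component gives an induced matching. By primeness, each component with at least two vertices has rank two to some pair of vertices in $U^*$. By Proposition~\ref{prop:two}, there are at most $2k\abs{U^*}^2$ such components.

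The one-vertex components form a stable set. Their traces on $U^*$ are distinct, because two with the same trace would have the same neighbors and give a split. By Lemma~\ref{lem:traces}, their number is $(2^nm)^{O(1)}=2^{O(n)}$.
\end{proof}

\section{Why exponential?}\label{sec:why}
Let $f(n)$ be the least integer such that no prime graph with at least $f(n)$ vertices is $n$-free. We compare $f$ with the vertex-minor Ramsey number.

\begin{PROP}\label{prop:barrier}
If $1\le N<\Rvm(\ell)$, then $N<f(2\ell+2\lceil\log_2N\rceil+14)$.
\end{PROP}
\begin{proof}
We first show that if $H$ has $\ov{K_{j+1}}$ as a vertex-minor, then every $H\setminus v$ has $\ov{K_j}$ as a vertex-minor. Let $H'$ be locally equivalent to $H$ with a stable set $S$ of size $j+1$. By a lemma of Bouchet \cite{Bouchet} (see \cite[Lemma 2.1]{KO}), $H\setminus v$ is locally equivalent to $H'\setminus v$, $H'*v\setminus v$, or $H'\wedge vw\setminus v$, where $w$ is any prescribed neighbor of $v$. If $v$ has no neighbor in $S$, then $S\setminus\{v\}$ is stable in all three. Otherwise take $w\in S$. Then $S\setminus\{w\}$ avoids $v$ and is stable in $H'$, $H'*v*w$, and $H'\wedge vw$.

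Now take an $N$-vertex graph without $\ov{K_\ell}$ as a vertex-minor. Add a cycle on a new set $D$ of $d=\lceil\log_2N\rceil+7$ vertices, and join the old vertices to distinct subsets of $D$ of size at least four. The resulting graph is prime. Indeed, since $C_d$ is prime, one side $X$ of a split has at most one vertex in $D$. If it has none, two vertices of $X$ have distinct nonzero traces on $D$. If it has one, that vertex has two neighbors in $D\setminus X$, while another vertex of $X$ has at least three. Either way $\rho(X)\ge2$.

By the first paragraph, the new graph does not have $\ov{K_{\ell+d}}$ as a vertex-minor. For $n=2(\ell+d)$, both $C_n$ and $K_n\mat K_n$ do. So the new graph is $n$-free.
\end{proof}

Consequently $f(n)=2^{o(n)}$ would imply $\Rvm(\ell)=2^{o(\ell)}$. Likewise, a polynomial bound on $f$ would prove the conjecture of Ascoli et al.\ \cite{AFFMP} that $\Rvm$ is polynomially bounded.

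\section{Discussions}
\subsection{Rough structure}
A graph with a split is the $1$-join of two smaller graphs, each isomorphic to one of its induced subgraphs. Hence Theorem~\ref{thm:main} makes the structural corollary of \cite{KO} quantitative: every $n$-free graph is obtained by $1$-joins from graphs with at most $2^{cn}$ vertices.

\subsection{The order of growth}
Proposition~\ref{prop:barrier} and the lower bound in \cite{AFFMP} give, together with Theorem~\ref{thm:main},
\[\Omega(n^2)\le f(n)\le2^{O(n)}.\]
We do not know whether $f$ is polynomial, even assuming that $\Rvm$ is.

\end{document}
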